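\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{ourclaim}[theorem]{Claim}
\newcommand{\var}{\operatorname{var}}
\newcommand{\EQ}{\mbox{\rm RO-EQUIV}}
\newcommand{\IMP}{\mbox{\rm RO-IMP}}
\newcommand{\Compare}{\mbox{\sc Compare}}

\title{Equivalence for Read-Once Branching Programs\\
in Deterministic Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A read-once branching program, or free binary decision diagram, queries
each variable at most once on every path, in an order that may depend on
the answers. Equivalence of two such programs has been known since 1980 to
be decidable in randomized polynomial time. It is a standard example of a
problem that has resisted derandomization. We give a deterministic
algorithm that decides equivalence of programs of size $s$ over $n$
variables in time $2^{O(n\log\log s/\log n)}s^{O(1)}$. This is $2^{o(n)}$
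whenever $s\leq 2^{n^{o(1)}}$. To our knowledge, no deterministic
$2^{o(n)}$ bound was known even for polynomial size.

The same bound holds for decision-DNNF circuits. For the closely related
implication problem, such a bound would refute the Exponential Time
Hypothesis.
\end{abstract}

\section{Introduction}

In 1980, Blum, Chandra, and Wegman \cite{BCW80} gave one of the earliest
and best known applications of randomness in algorithms. They considered
\emph{read-once branching programs}, that is, decision graphs in which no
path queries a variable twice. Such a program can be evaluated over any
field, and it then computes the multilinear extension of its Boolean
function. Two programs can therefore be compared by evaluating them at one
random point. This puts the equivalence problem in coRP, and the argument
has become a textbook example \cite{Sip13}. Whether the randomness can be
removed has been open ever since (see \cite{Weg00,DM02}).

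Efficient deterministic tests are known when the order of the queries is
restricted. Fortune, Hopcroft, and Schmidt \cite{FHS78} gave a
polynomial-time test for the case that one of the two programs reads its
variables in a fixed order. Gergov and Meinel \cite{GM94} and Sieling and
Wegener \cite{SW95} treated programs that follow a common adaptive order.
Gurjar, Korwar, Saxena, and Thierauf \cite{GKST17} derandomized identity
testing for sums of a constant number of algebraic programs, each with its
own fixed order. Recently, Micun and Berkholz \cite{MB26} gave a
polynomial-time test for two structured d-DNNF circuits, each of which
respects its own fixed tree of variables. For unrestricted read-once
programs, all deterministic bounds that we know have the form $2^{cn}$
with a constant $c>0$, where $n$ is the number of variables. For example,
the exclusive or of two read-once programs is a read-twice program, to
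which the satisfiability algorithm of Nagao, Seto, and Teruyama
\cite{NST17} applies.

Our starting point is the work of B\"ohler, Hemaspaandra, Reith, and
Vollmer \cite{BHRV02}, who asked for which kinds of Boolean constraints
one can efficiently compare two specifications. They proved that the
problem is always in P or coNP-complete. Their algorithms test equivalence
by testing two implications, and in their setting nothing is lost by doing
so. Read-once programs are the classical case in which this method fails:
implication is coNP-complete \cite{FHS78}, although equivalence is in coRP.
A fast deterministic test must thus establish both implications together,
without being able to decide either one alone.

The main result of this paper (Theorem~\ref{t:main}) is a deterministic
test that runs in time
\[
  2^{O(n\log\log s/\log n)}\cdot s^{O(1)}
\]
on arbitrary read-once programs of size $s$. For polynomial or
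quasipolynomial size, this is $2^{O(n\log\log n/\log n)}$. The result is
unconditional. It extends to decision-DNNF circuits
(Corollary~\ref{c:dnnf}), the form into which exhaustive search procedures
compile sets of constraints \cite{HD07}. In Section~\ref{s:imp} we observe
that, under the Exponential Time Hypothesis, implication has no
$2^{o(n)}$ algorithm. Our bound is still far from polynomial, and we do not
settle whether equivalence is in P.

The algorithm uses no algebra. Its basic step is that of Fortune, Hopcroft,
and Schmidt: if two paths meet in one program, then they must induce the
same subfunction of the other. Checking this means comparing two
restrictions of one program, and we apply the step recursively. Each
application leaves behind a \emph{layer} of variables that have been fixed
but not yet read. (Bookkeeping of pending input also occurs in equivalence
tests for two-tape automata \cite{FG82}.) Our contribution is a way to
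control this recursion. We let the two sides exchange roles according to a
potential function, in the spirit of the weighted majority algorithm
\cite{LW94}, so that only $O(\log s)$ layers are pending at any time. We
then show that every subproblem has a description of
$O(n\log\log s/\log n)$ bits. The last step uses a pigeonhole argument over
scales, of the kind familiar from Valiant's depth reduction \cite{Val77}.

\section{Read-Once Branching Programs}

We first fix the model and recall what is known about it. Throughout, $X$
is a set of $n\geq 4$ variables, and logarithms are to base $2$ unless
another base is shown.

\begin{definition}\rm
\begin{enumerate}
\item A \emph{branching program} over $X$ is a finite directed acyclic
graph with one source. Every sink is labeled $0$ or $1$. Every other node
$v$ is labeled with a variable $\var(v)\in X$ and has two outgoing edges,
labeled $0$ and $1$, which may lead to the same node. An assignment to $X$
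selects a path from the source to a sink, and the label of this sink is the
value of the program. The \emph{size} is the number of nodes.
\item The program is \emph{read-once} if no variable occurs twice on a path.
\item The program is \emph{ordered} if it is read-once and all paths respect
one linear order of $X$.
\end{enumerate}
\end{definition}

\begin{definition}\rm
\begin{enumerate}
\item $\EQ$ asks whether two given read-once programs $P$ and $Q$ over $X$
compute the same function.
\item $\IMP$ asks, for the same input, whether $Q$ has value $1$ on every
assignment on which $P$ has value $1$.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{BCW80,FHS78}]
$\EQ$ is in {\rm coRP}. It is in {\rm P} if one of the two programs is
required to be ordered. $\IMP$ is {\rm coNP}-complete.
\end{theorem}

It is convenient to have every path read every variable.

\begin{definition}\rm
A program over $X$ is \emph{complete} if there are sets $R(v)\subseteq X$,
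one for each node $v$, with the following properties: $R(v)=X$ for the
source, $R(v)=\emptyset$ for every sink, and every edge from $v$ to $v'$
satisfies $\var(v)\in R(v)$ and $R(v')=R(v)\setminus\{\var(v)\}$.
\end{definition}

Thus $R(v)$ is the set of variables that remain to be read at $v$. Every
path from $u$ to $v$ reads exactly the variables in $R(u)\setminus R(v)$,
each of them once. The following normalization is standard
(see \cite{Weg00}).

\begin{lemma}\label{l:complete}
A read-once program of size $s$ can be transformed in polynomial time into
an equivalent complete program of size at most $4ns$.
\end{lemma}

\begin{proof}
Let $R(v)$ consist of the variables that label nodes reachable from $v$,
including $v$. For an edge from $v$ to $v'$, the read-once property gives
$R(v')\subseteq R(v)\setminus\{\var(v)\}$. Subdivide the edge by one dummy
node for each variable in the difference of these two sets. Both edges of a
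dummy node lead to the next node. In the same way, put dummy nodes in front
of the source for the variables that do not occur in the program. The sets
$R$ extend to the dummy nodes in the obvious way, and the new size is at most
$s+2sn+n\leq 4ns$.
\qed
\end{proof}

\section{The Equivalence Problem for Read-Once Programs}

This section is devoted to the proof of our main theorem.

\begin{theorem}\label{t:main}
There is a deterministic algorithm that, given two read-once programs over
$n$ variables of size at most $s$, where $s\geq n$, decides whether they are
equivalent in time
\[
  2^{O(n\log\log s/\log n)}\cdot s^{O(1)}.
\]
If they are not, it finds an assignment on which they differ within the same
time bound.
\end{theorem}

Let $P$ and $Q$ be the two programs, made complete by
Lemma~\ref{l:complete}. We join them into one complete program $G$ over
$X\cup\{x_0\}$, where $x_0$ is a new variable. The source $v_0$ of $G$ is
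labeled $x_0$. Its $0$-edge leads to the source of $P$ and its $1$-edge to
the source of $Q$. Let $N$ be the size of $G$, so that $n<N\leq 8ns+1$. We
write $[v]$ for the set of nodes reachable from $v$, including $v$. Note that
$w\in[v]$ implies $R(w)\subseteq R(v)$.

The subproblems of the algorithm are defined as follows.

\begin{definition}\rm
\begin{enumerate}
\item A \emph{configuration over $Z$} is a pair $C=(v,\rho)$, where $v$ is a
node with $Z\subseteq R(v)$ and $\rho$ is an assignment to
$R(v)\setminus Z$. It computes a function of the variables in $Z$, obtained
by running $G$ from $v$ and answering the other queries according to $\rho$.
We write $C\equiv C'$ if two configurations over $Z$ compute the same
function.
\item If $\delta$ is an assignment to a set $Z'\subseteq Z$, then $C|\delta$
is the configuration $(v,\rho\cup\delta)$ over $Z\setminus Z'$.
\item A \emph{test} is a tuple $T=(v;Y_1,\dots,Y_k;\rho,\rho')$, where
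$Y_1,\dots,Y_k$ are disjoint nonempty subsets of $R(v)$, and $\rho$ and
$\rho'$ are assignments to their union. The sets $Y_j$ are the \emph{layers}
of $T$. We put $Z(T)=R(v)\setminus(Y_1\cup\dots\cup Y_k)$.
\item The test $T$ \emph{holds} if $(v,\rho)\equiv(v,\rho')$.
\end{enumerate}
\end{definition}

The programs $P$ and $Q$ are equivalent if and only if the \emph{initial
test}
\[
  T_0=(v_0;\{x_0\};x_0\mapsto 0,\,x_0\mapsto 1)
\]
holds. The division into layers does not affect whether a test holds. It
serves only to define the following quantities.

\begin{definition}\rm
Let $T=(v;Y_1,\dots,Y_k;\rho,\rho')$ be a test.
\begin{enumerate}
\item The \emph{weight} of a node $w\in[v]$ is $\omega_T(w)=(3/2)^{c}$,
where $c$ is the number of layers of $T$ that intersect $R(w)$.
\item The \emph{potential} of $T$ is $\Phi(T)=\sum_{w\in[v]}\omega_T(w)$.
\item The \emph{loss} of a node $u\in[v]$ is
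$\lambda_T(u)=\sum_{w\in[v]\setminus[u]}\omega_T(w)$.
\end{enumerate}
\end{definition}

The loss of $u$ is the total weight that can no longer be reached from $u$.
It is $0$ at $v$, it does not decrease along edges, and it is always less
than $\Phi(T)$.

We now describe how to \emph{expand} a test
$T=(v;Y_1,\dots,Y_k;\rho,\rho')$. The expansion performs some direct checks
and outputs new tests, the \emph{children} of $T$. It consists of the call
$\Compare((v,\rho),(v,\rho'))$ to the recursive procedure below. The test
$T$, and with it $\lambda=\lambda_T$ and $\Phi=\Phi(T)$, stays fixed during
the whole expansion.

\medskip\noindent
{\bf Procedure} $\Compare(D,K)$. The arguments are the \emph{leader}
$D=(u,\sigma)$ and the \emph{follower} $K=(t,\tau)$. Here $u,t\in[v]$, and
both are configurations over
\begin{equation}\label{e:Z}
  Z=Z(T)\cap R(u)\cap R(t).
\end{equation}
Call an edge leaving a node $y\in[u]$ \emph{admissible} if $\var(y)\in Z$,
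or if $\var(y)\notin Z$ and the label of the edge is $\sigma(\var(y))$. Let
$U$ be the set of nodes $y$ that are reachable from $u$ along admissible
edges and satisfy
\begin{equation}\label{e:U}
  \lambda(y)\leq 2\lambda(t)+\Phi/n .
\end{equation}
The edge labels of an admissible path from $u$ to $y$ define an assignment
to $Z\setminus R(y)$. For $y\in U$, let $\delta_y$ be the assignment defined
by the lexicographically first such path. For an admissible edge $e$ from
$y\in U$ to a node $y'$, let $\delta_e$ be the assignment to
$Z\setminus R(y')$ defined by this path followed by $e$. Now do the
following.
\begin{enumerate}
\item For every sink $y\in U$, \emph{check} that the constant computed by
$K|\delta_y$ is the label of $y$.
\item For every admissible edge $e$ from a node in $U$ to a node $y'\in U$
with $\delta_e\neq\delta_{y'}$, \emph{output} a child. Its node is $t$, and
its two assignments are $\tau\cup\delta_e$ and $\tau\cup\delta_{y'}$. Its
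layers are the nonempty sets among $Y_1\cap R(t),\dots,Y_k\cap R(t)$,
followed by the new layer
\begin{equation}\label{e:L}
  L=(Z(T)\cap R(t))\setminus R(y').
\end{equation}
\item For every admissible edge $e$ from a node in $U$ to a node
$y'\notin U$, exchange the roles: \emph{call} $\Compare(K|\delta_e,D_{y'})$.
Here and below, $D_y$ denotes the configuration over $Z\cap R(y)$ that
consists of $y$ and the restriction of $\sigma$ to $R(y)\setminus Z$.
\end{enumerate}

Let us verify that the procedure is well defined. Since
$R(y')\subseteq R(u)$, we have
\[
  Z\cap R(y')=Z(T)\cap R(t)\cap R(y').
\]
So the calls in Step~3 again satisfy (\ref{e:Z}). In Step~2, the layers
partition $R(t)\setminus(Z\cap R(y'))$, which is the domain of the two
assignments. The set $L$ contains $Z\setminus R(y')$, and this set is
nonempty because $\delta_e\neq\delta_{y'}$. Thus the output $T'$ is a test,
and
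\begin{equation}\label{e:shrink}
  Z(T')\subseteq Z(T)\setminus L\subsetneq Z(T).
\end{equation}

We will need two further observations. First, $u\in U$ in every call. This is
clear for the first call. In a call made in Step~3, the new leader has loss
$\lambda(t)$ and the new follower has the larger loss $\lambda(y')$. Second,
the procedure never changes the value of a variable that is already assigned.
So every configuration that occurs in the expansion agrees with $\rho$ or
with $\rho'$ on the variables of $Y_1\cup\dots\cup Y_k$ that remain at its
node.

\begin{ourclaim}\label{cl:depth}
The expansion of a test takes time $N^{O(\log n)}$. Each child of $T$ is
determined by $T$ and a sequence of at most $1+\log n$ edges of $G$.
\end{ourclaim}

\begin{proof}
Consider a sequence of nested calls, and let $\lambda_d$ be the loss of the
follower at depth $d$. Then $\lambda_0=0$. The node $y'$ in Step~3 violates
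(\ref{e:U}), so $\lambda_{d+1}>2\lambda_d+\Phi/n$. It follows that
$(2^d-1)\Phi/n\leq\lambda_d<\Phi$, and hence $d\leq\log n$. Each call takes
polynomial time, apart from its at most $2N$ recursive calls. A child is
determined by the edges chosen in Step~3 on the way to the call that outputs
it, together with the edge chosen there in Step~2.
\qed
\end{proof}

\begin{ourclaim}\label{cl:correct}
A test holds if and only if all checks in its expansion succeed and all its
children hold.
\end{ourclaim}

\begin{proof}
By induction on the recursion, it suffices to prove the following for a
single call: $D\equiv K$ if and only if the checks of Step~1 succeed, the
tests of Step~2 hold, and the two arguments of each call in Step~3 are
equivalent.

If an admissible path from $u$ to $y$ defines the assignment $\delta$, then
$D|\delta\equiv D_y$. So if $D\equiv K$, then $K|\delta_y\equiv D_y$ for all
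$y\in U$, and $K|\delta_e\equiv D_{y'}$ for every admissible edge $e$ from
$U$ to a node $y'$. All three conditions follow.

For the converse, assume the three conditions. We show that
$K|\delta_y\equiv D_y$ for all $y\in U$, by induction on $|R(y)|$. For a sink
this is the check of Step~1. Let $y\in U$ be an inner node, and let $e$ be an
admissible edge from $y$ to $y'$. We have
\begin{equation}\label{e:edge}
  K|\delta_e\equiv D_{y'}.
\end{equation}
Indeed, if $y'\notin U$, this is the condition on Step~3. If $y'\in U$, then
$K|\delta_e\equiv K|\delta_{y'}$, either trivially or by the test of Step~2,
and $K|\delta_{y'}\equiv D_{y'}$ by induction.

If $\var(y)\notin Z$, then $e$ is the only admissible edge leaving $y$. In
this case $\delta_e=\delta_y$ and $D_{y'}\equiv D_y$, and we are done. If
$\var(y)\in Z$, then both edges are admissible, and (\ref{e:edge}) says that
$K|\delta_y$ and $D_y$ agree for each of the two values of $\var(y)$. This
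completes the induction. Since $u\in U$ and $\delta_u$ is empty, we obtain
$K\equiv D$.
\qed
\end{proof}

Call a test \emph{reachable} if it occurs in a chain $T_0,T_1,\dots,T_m$ that
starts with the initial test and in which each test is a child of the
preceding one. By (\ref{e:shrink}), such a chain has $m\leq n$. The algorithm
will expand each reachable test once, so we have to count these tests.

Every step of a chain creates a layer. The next claim shows that most of
these layers have disappeared by the end. This is the purpose of rule
(\ref{e:U}): a new layer raises only the weights of nodes that the leader has
lost, and the loss of the follower pays for the increase.

\begin{ourclaim}\label{cl:layers}
Every reachable test has at most $\log_{3/2}(3N)$ layers.
\end{ourclaim}

\begin{proof}
Let $T'$ be a child of $T$, with $t$, $y'$, and $L$ as in Step~2. Let
$w\in[t]$. Since $R(w)\subseteq R(t)$, the set $Y_j\cap R(t)$ intersects
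$R(w)$ if and only if $Y_j$ does. Hence
$\omega_{T'}(w)=\frac32\,\omega_T(w)$ if $L$ intersects $R(w)$, and
$\omega_{T'}(w)=\omega_T(w)$ otherwise.

If $w\in[y']$, then $R(w)\subseteq R(y')$, which is disjoint from $L$. So all
nodes whose weight increases lie in $[v]\setminus[y']$, and their old weights
add up to at most $\lambda_T(y')$. As $y'\in U$, inequality (\ref{e:U}) gives
\[
  \Phi(T')\;\leq\;\Phi(T)-\lambda_T(t)+\frac12\,\lambda_T(y')
          \;\leq\;\Bigl(1+\frac1{2n}\Bigr)\Phi(T).
\]
We have $\Phi(T_0)\leq\frac32N$, and a chain has at most $n$ steps. So every
reachable test has potential at most $\frac32\sqrt{e}\,N<3N$. If the test has
$k$ layers, then its own node has weight $(3/2)^k$. Thus $(3/2)^k<3N$.
\qed
\end{proof}

Few layers do not by themselves give few tests. A layer may be large, and the
values on it may depend on earlier layers that have since disappeared. We
will see that a large layer can be recomputed from the test that produced it,
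while small layers can be written down whenever they are needed. To separate
the two kinds, we choose a range of sizes that accounts for few variables.
Put
\[
  q=\lceil\log N\rceil^3
  \qquad\text{and}\qquad
  h=\Bigl\lfloor\frac{\log n}{2\log q}\Bigr\rfloor .
\]

\begin{ourclaim}\label{cl:count}
If $h\geq 1$, then there are at most $2^{O(n/h)}$ reachable tests.
\end{ourclaim}

\begin{proof}
Fix a chain $T_0,\dots,T_m$. We give a description of $T_m$ of $O(n/h)$ bits
from which $T_m$ can be recovered, given $G$.

Let $v_j$ be the node of $T_j$ and $L_j$ its last layer. Let $\alpha_j$ and
$\alpha'_j$ be the restrictions of the two assignments of $T_j$ to $L_j$. For
$j\geq1$, let $y_j$ be the node $y'$ with which $T_j$ was output in Step~2,
and let $y_0$ be the source of $P$. By (\ref{e:L}) and (\ref{e:shrink}), the
sets $L_0,\dots,L_m$ are disjoint, so
\begin{equation}\label{e:mass}
  \sum_{j=0}^m|L_j|\leq n+1\leq 2n .
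\end{equation}
The sets $R(v_j)$ decrease along the chain. By induction on $i$, Step~2 and
the second observation after (\ref{e:shrink}) give the following two facts.
\begin{itemize}
\item[(a)] The layers of $T_i$ are the nonempty sets among $L_j\cap R(v_i)$,
$0\leq j\leq i$, in this order. We call the corresponding indices $j$
\emph{live} at $i$.
\item[(b)] If $j$ is live at $i$, then each of the two assignments of $T_i$
agrees on $L_j\cap R(v_i)$ with $\alpha_j$ or with $\alpha'_j$.
\end{itemize}

\paragraph{Describing the layers as sets.}
For $j\geq1$, fact (a) gives
$Z(T_{j-1})=R(v_{j-1})\setminus\bigcup_{g<j}L_g$. Together with (\ref{e:L}),
this yields
\[
  L_j=R(v_j)\setminus\Bigl(R(y_j)\cup\bigcup_{g<j}L_g\Bigr),
\]
which is also true for $j=0$. For $j\leq i$ we intersect with $R(v_i)$ and
obtain
\begin{equation}\label{e:outline}
  L_j\cap R(v_i)=R(v_i)\setminus
  \Bigl(R(y_j)\cup\bigcup_{g<j}\bigl(L_g\cap R(v_i)\bigr)\Bigr).
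\end{equation}
Only indices $g$ that are live at $i$ contribute to the last union. Let the
\emph{outline} of $T_i$ consist of $v_i$ and the list of all pairs $(j,y_j)$
with $j$ live at $i$. By (\ref{e:outline}), the outline determines the layers
of $T_i$ one after the other. Its last entry has index $i$, so it also
determines $i$ and $L_i$. By Claim~\ref{cl:layers}, it has $O(\log^2N)$ bits.

\paragraph{Choosing a scale.}
The $h$ intervals $[q^a,q^{a+1})$, $1\leq a\leq h$, are disjoint. By
(\ref{e:mass}), one of them, say $[b,bq)$, satisfies
\begin{equation}\label{e:band}
  \sum_{j:\;b\leq|L_j|<bq}|L_j|\;\leq\;\frac{2n}{h}.
\end{equation}
Note that $q\leq b\leq q^h\leq\sqrt n$. Call an index $j$ \emph{small} if
$|L_j|<b$, \emph{medium} if $b\leq|L_j|<bq$, and \emph{large} otherwise. The
index $0$ is small.

\paragraph{Describing one test.}
The \emph{snapshot} of $T_i$ consists of its outline and the following data
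for each index $j$ that is live at $i$. One bit tells whether $j$ is small. If
it is, we list the values of both assignments of $T_i$ on $L_j\cap R(v_i)$.
If it is not, we use two bits to say with which of $\alpha_j$ and $\alpha'_j$
the two assignments agree, as in (b). By Claim~\ref{cl:layers}, the snapshot
has $O(\log^2N+b\log N)=O(b\log N)$ bits. It determines $T_i$, provided that
$\alpha_j$ and $\alpha'_j$ are known for all medium and large $j\leq i$.

\paragraph{Describing $T_m$.}
The description contains one record for each medium or large index $j$, in
increasing order of $j$, followed by the snapshot of $T_m$.
\begin{itemize}
\item The record of a medium index $j$ consists of the outline of $T_j$ and
the $2|L_j|$ values of $\alpha_j$ and $\alpha'_j$.
\item The record of a large index $j$ consists of the snapshot of $T_{j-1}$
and the sequence of edges that identifies $T_j$ as a child of $T_{j-1}$. By
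Claim~\ref{cl:depth}, it has $O(b\log N+\log n\log N)=O(b\log N)$ bits.
\end{itemize}
Marking the types and the ends of all items changes the length by at most a
constant factor.

Reading the records in order, we recover $\alpha_j$ and $\alpha'_j$, with
their domain $L_j$, for every medium or large $j$. A medium record gives them
directly. For a large $j$, the earlier records and the snapshot determine
$T_{j-1}$, and then the edges determine $T_j$. Finally, the last snapshot
determines $T_m$.

It remains to add up the lengths. By (\ref{e:mass}), there are at most
$2n/b\leq 2n/q$ medium indices and at most $2n/(bq)$ large ones. Using
(\ref{e:band}), the total length is
\[
  O\Bigl(\frac{n}{q}\log^2N+\frac nh+\frac{n}{bq}\cdot b\log N
         +b\log N\Bigr).
\]
Since $q\geq\log^3N$, the first and third terms are at most
$n/\log N\leq n/\log n$. Since $\log N\leq q^{1/3}\leq n^{1/6}$, the last
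term is at most $n^{2/3}=O(n/\log n)$. As $h\leq\log n$, the length is
$O(n/h)$.
\qed
\end{proof}

We can now put the claims together.

\medskip\noindent
{\it Proof of Theorem~\ref{t:main}.}
Since $N\leq 8ns+1\leq 9s^2$, we have $\log q=O(\log\log s)$. If $h=0$, then
$\log n=O(\log\log s)$, and trying all $2^n$ assignments meets the bound.

Let $h\geq1$. Starting from $T_0$, expand every reachable test once, keeping
a table of the tests found so far. Accept if and only if no check fails. If
$T_0$ holds, then by Claim~\ref{cl:correct} all reachable tests hold and no
check fails. Conversely, suppose that no check fails. Then
Claim~\ref{cl:correct} and (\ref{e:shrink}) show, by induction on $|Z(T)|$,
that every reachable test $T$ holds. In particular, $T_0$ holds.

By Claim~\ref{cl:count}, the table has $2^{O(n/h)}$ entries. By
Claim~\ref{cl:depth} and $\log N\leq n^{1/6}$, one expansion takes time
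$2^{O(n^{1/6}\log n)}$. So the total time is $2^{O(n/h)}$. As
$h\geq\log n/(4\log q)$, this is $2^{O(n\log\log s/\log n)}$.

If the programs are not equivalent, fix the variables one at a time, each
time choosing a value for which they remain inequivalent. Fixing a variable
yields read-once programs over $X$ of size at most $s$. So $n$ further runs of
the algorithm produce an assignment on which $P$ and $Q$ differ.
\qed
\medskip

The exponent depends so weakly on $s$ that the theorem extends to a more
succinct model. A \emph{decision-DNNF circuit} is a read-once program that may
in addition contain conjunction nodes, provided that the subcircuits below the
children of such a node have no variable in common. Beame, Li, Roy, and Suciu
proved the following simulation.

\begin{proposition}[\cite{BLRS13}]\label{p:blrs}
A decision-DNNF circuit of size $s$ can be transformed in deterministic time
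$2^{O(\log^2s)}$ into an equivalent read-once branching program.
\end{proposition}

\begin{corollary}\label{c:dnnf}
Equivalence of two decision-DNNF circuits over $n$ variables of size at most
$s$, where $s\geq n$, can be decided deterministically in time
$2^{O(n\log\log s/\log n)}\cdot s^{O(1)}$.
\end{corollary}

\begin{proof}
If $\log s>n^{1/3}$, then trying all assignments meets the bound. Otherwise,
apply Proposition~\ref{p:blrs} and then Theorem~\ref{t:main} with the size
bound $s'=2^{O(\log^2s)}$. We have $\log\log s'=O(\log\log s)$ and
$(s')^{O(1)}=2^{O(n^{2/3})}$.
\qed
\end{proof}

\section{The Implication Problem for Read-Once Programs}\label{s:imp}

We finally compare equivalence with implication. For the constraint languages
of \cite{BHRV02}, the two problems are tractable in the same cases. For
read-once programs, they are unlikely to have the same deterministic
complexity, even when we allow time $2^{o(n)}$.

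The Exponential Time Hypothesis (ETH) states that there is a $c>0$ such that
satisfiability of 3CNF formulas with $n$ variables cannot be decided in time
$O(2^{cn})$. Impagliazzo, Paturi, and Zane \cite{IPZ01} showed that it also
rules out time $2^{o(m)}$, where $m$ is the number of clauses. The next
proposition is the standard hardness proof for implication
\cite{FHS78,Weg00}, with attention to the size of the instance.

\begin{proposition}\label{p:eth}
Under {\rm ETH}, $\IMP$ cannot be decided in time $2^{o(n)}$, even for two
ordered programs of size $O(n)$ with different orders.
\end{proposition}

\begin{proof}
Let $\varphi$ be a 3CNF formula with $m$ clauses. Replace every occurrence of
a variable by a new copy, which gives $n\leq 3m$ variables. The program $P$
reads the copies variable by variable, and has value $1$ if and only if all
copies of each variable agree. The program $Q$ reads them clause by clause,
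and has value $1$ if and only if some clause is false. Both programs are
ordered and have size $O(n)$. Moreover, $P$ implies $Q$ if and only if
$\varphi$ is unsatisfiable.
\qed
\end{proof}

So, under ETH, Theorem~\ref{t:main} cannot be obtained by deciding the two
implications separately, or by a general satisfiability algorithm for
read-twice programs. Our proof uses the difference between the problems in
Claim~\ref{cl:correct}. Two paths that meet in the leader must induce the same
subfunction of an equivalent follower, but they need not do so in a follower
that is merely implied by the leader.

The proof of Claim~\ref{cl:count} shows that the reachable tests have only
$2^{O(\log^2s)}$ different choices of node and layers, and each expansion takes
quasipolynomial time. The rest of the running time comes from the number of
assignments to these layers. A way to settle all reachable tests with the same
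node and layers by expanding only quasipolynomially many of them would give a
quasipolynomial algorithm. We leave this question open.

\end{document}
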